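\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amscd}
\newtheorem{theorem}{Theorem}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}

\title{The smooth dual of $GL(n)$, read by columns}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Brodzki and Plymen made the smooth dual of $p$-adic $GL(n)$ into an algebraic
variety. It is an extended quotient, it retracts onto the tempered dual, and its
cohomology is the periodic cyclic homology of the Hecke algebra. We give short
proofs of these results. Their assertion that each component injects into the
Bernstein variety is known to be false. We show instead that each component embeds
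in the Bernstein variety of a Levi subgroup. This embedding yields the cyclic
homology without types, affine Hecke algebras or the Schwartz algebra.
\end{abstract}

\begin{center}
\bf Introduction
\end{center}

Fix a finite extension $F$ of $\mathbb{Q}_p$ and put $G=GL(n)=GL(n,F)$. We write
$\cA(n)$ for the smooth dual of $G$, $\Omega G$ for its Bernstein variety and
$\cH(G)$ for its Hecke algebra. The infinitesimal character
$inf.ch.:\cA(n)\to\Omega G$ assigns to a representation its supercuspidal support.
Brodzki and Plymen \cite{BP1} put a geometry on $\cA(n)$ by twisting Langlands
parameters, and stated three theorems about it. We prove them in the following form.

\begin{theorem}
The set $\cA(n)$ is a smooth complex variety, isomorphic to the extended Bernstein
variety $\Omega^+G$, and $inf.ch.$ is a surjective morphism. On each component,
$inf.ch.$ lifts to a closed embedding into the Bernstein variety of a Levi subgroup.
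\end{theorem}

The last sentence differs from \cite{BP1}, where $inf.ch.$ itself is said to be
injective on each component. That clause is false for $n\geq3$; a counterexample
due to Dat is recorded in \cite[\S3]{BP2}. We determine exactly the components on
which it holds. The three theorems are otherwise proved at full strength.

\begin{theorem}
There is a deformation retraction of $\cA(n)$ onto the tempered dual.
\end{theorem}

\begin{theorem}
The periodic cyclic homology $HP_*(\cH(G))$ is the direct sum, over the components
of $\cA(n)$, of their periodised de Rham cohomology.
\end{theorem}

The difficulty lies in Theorem 3, which \cite{BP1} deduces from a theorem of Baum,
Higson and Plymen \cite{BHP}. The detailed proof in \cite{BP2} uses Bushnell--Kutzko
types to pass to affine Hecke algebras. It then passes to affine Weyl groups by the
theorem of Baum and Nistor \cite{BN}, which rests on Lusztig's asymptotic algebra
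and on spectrum-preserving morphisms. Later work obtains more general results
through the Schwartz algebra \cite{S1}, graded Hecke algebras \cite{S2}, or types and
asymptotic algebras \cite{D}.

We stay on the group $G$. Write the segments of a multisegment as rows. The
Bernstein centre of a Levi subgroup sees the columns, and the rows are recovered from
the columns by dividing polynomials. This produces every regular function on the
smooth dual inside a corner of a matrix algebra over $\cH(G)$, and excision
finishes the proof.

The functors we use, and their triangularity, go back to Zelevinsky \cite[\S8]{Z}.
Schneider and Zink \cite{SZ} used types to stratify the representations of $G$ by
rings that are commutative modulo nilpotents. The closest work is that of Girsch and
Helm \cite{GH}. They study the stratification and the projective modules used
below, and identify the strata exactly, by a commutativity theorem and a computation
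of self-extensions. We need their description only modulo nilpotents, and prove that
much directly. Computing $HP$ by a filtration and excision is the method of
\cite{KNS}, and our polynomials are analogues of Drinfeld polynomials, as in
\cite{CP}. What we add is the short identification of the strata by columns, and the
deduction of Theorem 3 from it.

\bigskip
\noindent{\bf 1. The variety of multisegments}
\medskip

Let $\mathcal{C}$ be the set of classes of irreducible supercuspidal representations
$\sigma$ of the groups $GL(d)$, $d\geq1$. Put $\deg\sigma=d$ and $\nu=|\det|$. The
torus $\Psi\cong\C^\times$ of unramified characters acts on $\mathcal{C}$ by twisting.
Central characters show that the stabilizers are finite and that $\nu^{\mathbb{Z}}$
acts freely. So each orbit is a curve $C\cong\C^\times$.

We write multisets additively. The multisets of $d$ points of $C$ form the smooth
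affine variety $\Sym^dC$ of monic polynomials of degree $d$ with nonzero constant
term. Addition of multisets is multiplication of polynomials.

The points of $\Omega G$ are the multisets in $\mathcal{C}$ of total degree $n$. A
component has the form $\Omega=D/W$, where $D=\prod C_j^{r_j}$ for distinct curves
$C_j$, and $W=\prod S_{r_j}$. Its {\it extended quotient} is
\[
\Omega^+=\{(y,\gamma)\in D\times W:\gamma y=y\}/W,
\]
where $W$ acts on itself by conjugation. Put $\Omega^+G=\bigsqcup\Omega^+$.

A {\it segment} $\Delta=(\sigma,t)$ is a sequence
$\sigma,\nu\sigma,\ldots,\nu^{t-1}\sigma$. Let $X$ be the set of multisets $x$ of
segments whose terms have total degree $n$, and let $\supp x\in\Omega G$ be the
multiset of all these terms. Let $\cG(n)$ be the set of classes of admissible
$n$-dimensional Weil--Deligne representations. As in \cite{BP1}, our starting point
is the local Langlands correspondence $\pi_F$ \cite{HT,H,Ku}. It is the composite of
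two bijections
\[
\cG(n)\to X\to\cA(n),\qquad
\bigoplus\rho_j\otimes sp(t_j)\mapsto x=\sum(\pi_F(\rho_j),t_j)\mapsto Q(x).
\]
The first respects unramified twists of each summand, and the Langlands quotient
$Q(x)$ has infinitesimal character $\supp x$.

Let $x_t$ be the multiset of first terms of the segments of length $t$ in $x$.
Prescribing the number of points of each $x_t$ on each curve cuts out of $X$ a
product of varieties $\Sym^dC$. These products are the orbits under independent
unramified twists of the segments. Taking them as components makes $X$, $\cG(n)$ and
$\cA(n)$ into smooth varieties. This is the structure defined in \cite{BP1}.

Now write the segments of $x$ as rows, aligned on the left. The $k$th {\it column} is
\begin{equation}\label{col}
c_k(x)=\nu^{k-1}(x_k+x_{k+1}+\cdots+x_n).
\end{equation}
Call $\mu=(\deg c_1(x),\ldots,\deg c_n(x))$ the {\it shape} of $x$. The points of
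shape $\mu$ form a union $X_\mu$ of components. With $G_\mu=\prod GL(\mu_k)$, where
$GL(0)$ is trivial, we obtain a morphism
\[
c=(c_1,\ldots,c_n):X_\mu\longrightarrow\Omega G_\mu=\prod\Omega GL(\mu_k).
\]

\setcounter{theorem}{0}
\begin{theorem}
{\rm(a)} There is a commutative diagram
\[
\begin{CD}
\cG(n) @>{\pi_F}>> \cA(n)\\
@V{\alpha}VV @VV{inf.ch.}V\\
\Omega^+G @>>{\beta}> \Omega G
\end{CD}
\]
in which $\alpha$ is an isomorphism, $\beta$ is a surjective morphism, and
$\beta^{-1}\Omega=\Omega^+$. The map $\alpha$ turns a summand $\rho\otimes sp(t)$
into a $t$-cycle labelled $\sigma=\pi_F(\rho)$, and $\beta$ turns this cycle into
$\sigma+\nu\sigma+\cdots+\nu^{t-1}\sigma$.

{\rm(b)} The morphism $c:X_\mu\to\Omega G_\mu$ is a closed embedding, and
$\supp=\sum c_k$.

{\rm(c)} The map $\supp$ is injective on the component of $x$ if and only if any two
segments of $x$ on the same curve have the same length.
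\end{theorem}

Proof. (a) A pair $(y,\gamma)$ is a permutation whose cycles are labelled by points
of $\mathcal{C}$. Up to renumbering the letters, it is determined by the multiset of
pairs (label, length). A renumbering that carries a point of $D$ into $D$ lies in
$W$. So we have a bijection $\Omega^+\to\supp^{-1}\Omega$. Before passing to finite
quotients, this map omits repeated coordinates and its inverse repeats coordinates.
Hence both are morphisms. This gives $\alpha$, and identifies $\beta$ with the
morphism $\supp=\sum c_k$. Segments of length one show that $\beta$ is onto.

(b) Work on one curve at a time. By (\ref{col}), the polynomial of $x_k$ is the
quotient of the polynomial of $\nu^{1-k}c_k$ by that of $\nu^{-k}c_{k+1}$, where
$c_{n+1}$ is empty. Comparing degrees, we see that distinct components of $X_\mu$ go
to distinct components of $\Omega G_\mu$. Long division by a monic polynomial
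expresses the coefficients of $x_k$ as regular functions of the columns. The inverse
of its constant term is a ratio of constant terms, so it too is a regular function
of the columns. These functions generate the coordinate ring of the component. Thus
$c^*:\cO(\Omega G_\mu)\to\cO(X_\mu)$ is onto.

(c) If lengths $a\neq b$ occur on one curve, keep the other segments fixed and use
$(\sigma,a)+(\nu^a\sigma,b)$ and $(\sigma,b)+(\nu^b\sigma,a)$. These give distinct
points of the component with equal support. If only the length $t$ occurs on $C$,
then on $C$ we have $\supp x=(1+\nu+\cdots+\nu^{t-1})x_t$. This determines $x_t$ on
$C$, because the free abelian group on $C$ is a free
$\mathbb{Z}[\nu^{\pm1}]$-module. \hfill$\square$

\medskip
{\sc Example}. In Dat's example for $GL(3)$, the multisegments $[1,\nu]+[\nu^2]$ and
$[\nu,\nu^2]+[1]$ lie in one component and both have support $\{1,\nu,\nu^2\}$.
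Their second columns, $\{\nu\}$ and $\{\nu^2\}$, tell them apart.

\bigskip
\noindent{\bf 2. The tempered dual and the Hecke algebra}
\medskip

For $\Delta=(\sigma,t)$, let $s(\Delta)$ be the real number for which
$\nu^{(t-1)/2-s(\Delta)}\sigma$ has unitary central character. The representation
$Q(\sum\Delta_j)$ is tempered if and only if every $s(\Delta_j)$ is zero
\cite[\S2.2]{Ku}.

\begin{theorem}
The maps $\sum\Delta_j\mapsto\sum\nu^{-us(\Delta_j)}\Delta_j$, $0\leq u\leq1$, form a
deformation retraction of $\cA(n)$ onto the tempered dual.
\end{theorem}

Proof. The formula is continuous and symmetric in the segments, so it descends to
each component. It multiplies each $s(\Delta_j)$ by $1-u$, and fixes the segments
with $s=0$. \hfill$\square$

\medskip
For Theorem 3 we quote three classical facts about representations. Parabolic
induction, written $\times$ or $i_{GM}$, and the Jacquet functor $r_\mu$ to $G_\mu$
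are normalized.

\begin{itemize}
\item[(R1)] (Bernstein; \cite{B}, \cite[Ch.~VI]{Re}.) For a Levi subgroup
$M\subseteq G$, the ring $\cO(\Omega M)$ acts naturally on smooth representations of
$M$. On a representation induced from an irreducible supercuspidal one, it acts by
evaluation at the corresponding point. We have $\cH(G)=\bigoplus\cH(\Omega)$. For
each sufficiently small principal congruence subgroup $K$, the functor $V\mapsto V^K$
identifies the block of $\Omega$ with the modules over $A_\Omega=e_K\cH(\Omega)e_K$.
This algebra is finite over its centre $\cO(\Omega)$. If $(M,\sigma)\in\Omega$, the
block has the generator $\Pi=i_{GM}(\sigma\otimes\cO(\Psi(M)))$, where $\Psi(M)$ is
the torus of unramified characters of $M$.

\item[(R2)] (\cite[2.12]{BZ}, \cite[3.4]{Z}.) The functor
$r_\mu\circ i_{GG_\lambda}$ has a filtration indexed by the matrices of nonnegative
integers with row sums $\lambda$ and column sums $\mu$. Each subquotient restricts
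along the rows and then induces along the columns. Let $Z(\Delta)$ be the irreducible
subrepresentation of $\sigma\times\cdots\times\nu^{t-1}\sigma$. Its nonzero standard
Jacquet modules are the $\bigotimes_kZ(\Delta^k)$, where $\Delta$ is cut into
consecutive pieces $\Delta^1,\Delta^2,\ldots$.

\item[(R3)] (\cite{Ro}, \cite[\S\S4--5]{BZ}, \cite[3.5]{Z}.) The functor $\Wh$ of
Whittaker coinvariants is exact and preserves direct sums. Its composite with
parabolic induction is naturally isomorphic to the functor $\Wh$ of the Levi
subgroup. The space $\Wh Z(\Delta)$ is a line if $\Delta$ has length at most one, and
is zero otherwise.
\end{itemize}

We also quote three facts about cyclic homology. Here $H^*$ denotes complex
cohomology, graded by parity.

\begin{itemize}
\item[(H1)] For $Y$ smooth and affine, $HP_*(\cO(Y))\cong H^*(Y)$ naturally. If $e$ is
an idempotent of a unital algebra $A$ with $AeA=A$, the inclusion of the {\it full
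corner} $eAe$ is an isomorphism on $HH$, $HC$ and $HP$ \cite{Lo}. A surjection with
nilpotent kernel is an isomorphism on $HP$ \cite{Go}.

\item[(H2)] An ideal gives a six-term exact sequence in $HP$ \cite{CQ}. For subspaces
$E,E'$ of an algebra, the subalgebras generated by $EE'$ and $E'E$ have isomorphic
$HP$ \cite{Cu}. In particular $HP_*(AeA)\cong HP_*(eAe)$ for every idempotent $e$.

\item[(H3)] The Hochschild homology $HH_j(\cH(G))$ vanishes for $j>n$; see \cite{N}
and the introduction of \cite{BN}.
\end{itemize}

\begin{theorem}
We have $HP_*(\cH(\Omega))\cong H^*(\Omega^+)$ for each $\Omega$, and
\[
HP_*(\cH(G))\cong\bigoplus_YH^*(Y),
\]
where $Y$ runs over the components of $\cA(n)$.
\end{theorem}

Proof. Fix $\Omega$ and $K$ as in (R1). List the shapes $\mu^1,\ldots,\mu^\ell$ that
occur over $\Omega$ in order of nondecreasing {\it height} $h(\mu)=\sum k\mu_k$. Put
\[
X_i=X_{\mu^i}\cap\supp^{-1}\Omega,\qquad \Wh_i=\Wh\circ\, r_{\mu^i}.
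\]
Then $\Omega^+\cong\bigsqcup X_i$, and $\cO(\Omega G_{\mu^i})$ acts naturally on the
exact functor $\Wh_i$.

\medskip
{\it Step 1: families.} In a component $Y$ of $X_i$, choose a point
$\Delta_1+\cdots+\Delta_m$ in which segments that are unramified twists of each other
are equal. Twisting presents $Y$ as the quotient of $T=\Psi^m$ by a finite group. The
representations
\[
I(z)=Z(z_1\Delta_1)\times\cdots\times Z(z_m\Delta_m),\qquad z\in T,
\]
have finite length. They are the fibres of a family over $\cO(T)$ in the block of
$\Omega$, obtained by inducing the twist by the universal unramified character. Its
$K$-invariants are free of finite rank over $\cO(T)$, by the Iwasawa decomposition.
Taking all components of $X_i$ together, we get a map $p:T_i\to X_i$ and a family
$I_i$ over $R_i=\cO(T_i)$. Since $\mu^1=(n,0,\ldots,0)$, we may take $\Pi=I_1$.

By (R2) and (R3), $\Wh r_\mu$ of the family on $T$ has a finite filtration with one
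subquotient $\cO(T)$ for each way of placing the terms of the segments in boxes
$1,\ldots,n$ so that
\begin{itemize}
\item successive terms of a segment go into strictly increasing boxes, and
\item box $k$ receives total degree $\mu_k$.
\end{itemize}
The $k$th term of a segment must go into box $k$ or a later one. Hence
$h(\mu)\geq h(\mu^i)$, with equality only when box $k$ receives the $k$th column for
every $k$. So every $\Wh_jI_i$ is a finite $R_i$-module, and
\begin{equation}\label{tri}
\Wh_jI_i=0\quad(j<i),\qquad \Wh_iI_i\cong R_i.
\end{equation}
The one subquotient of $r_{\mu^i}I(z)$ that contributes is induced from the columns
of $p(z)$. Therefore
\begin{equation}\label{cen}
f\in\cO(\Omega G_{\mu^i})\text{ acts on the line }\Wh_iI(z)\text{ by }f(c(p(z))).
\end{equation}

{\it Step 2: irreducibles.} For $z\in T_i$, let $L(z)$ be the unique composition
factor of $I(z)$ not killed by $\Wh_i$. It determines $i$, as the first index with
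$\Wh_iL(z)\neq0$. It then determines $x=p(z)$, by (\ref{cen}) and Theorem 1(b). Its
infinitesimal character is $\supp x$. But the bijection $Q$ shows that over each
point of $\Omega$ there are exactly as many irreducibles as multisegments, and this
number is finite. So $L(z)$ depends only on $x$, and we write it $L(x)$. The same
count shows that the $L(x)$ are all the irreducibles of the block.

\medskip
{\it Step 3: idempotents.} Since $\Wh_i$ is exact and preserves direct sums,
$\Wh_iV\cong P_i\otimes_{A_\Omega}V^K$ for the flat module
$P_i=\Wh_i(\cH(\Omega)e_K)$. The cyclic representation $\cH(\Omega)e_K$ is a quotient
of a finite sum of copies of $\Pi$. By Step 1, $\Wh_i\Pi$ is finite over $R_1$, hence
over $\cO(\Omega)$. So $P_i$ is finitely generated and flat over the noetherian ring
$A_\Omega$, and is therefore projective.

Choose $N$ and idempotents $e_1,\ldots,e_\ell$ in $A=M_N(A_\Omega)$ with
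$P_i\cong e_iA_\Omega^N$. Identify the block with $A$-modules by $V\mapsto(V^K)^N$.
Then $\Wh_i$ becomes the functor $V\mapsto e_iV$, and $I_i$ becomes an $A$-module
that is finite and projective over $R_i$. Put
\[
A_i=A/(e_1,\ldots,e_{i-1}),\qquad B_i=e_iA_ie_i.
\]
The simple $A_i$-modules are the $L(x)$ with $x\in X_j$, $j\geq i$. In particular
$A_{\ell+1}=0$.

\medskip
{\it Step 4: corners.} By (\ref{tri}), $A_i$ acts on $I_i$, and $B_i$ acts on
$e_iI_i\cong R_i$ through a homomorphism $B_i\to R_i$. The value at $z$ is the
scalar by which $B_i$ acts on $e_iL(z)$, which depends only on $p(z)$. So we have a
homomorphism
\[
\varphi:B_i\longrightarrow\cO(X_i).
\]
By Yoneda's lemma, every natural endomorphism of $V\mapsto e_iV$ comes from
$e_iAe_i$. So by (\ref{cen}) the image of $\varphi$ contains every $f\circ c$. By
Theorem 1(b), $\varphi$ is onto.

The kernel of $\varphi$ kills every simple $A_i$-module, so it lies in the Jacobson
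radical of $A_i$. This radical is nil because $A_i$ has countable dimension over
$\C$, and then nilpotent because $A_i$ is noetherian \cite[4.20, 10.30]{La}. By (H1),
$\varphi$ induces $HP_*(B_i)\cong H^*(X_i)$.

\medskip
{\it Step 5: excision.} The composite $B_i\to A_i\to\End_{R_i}(I_i)$ equals
\[
B_i\stackrel{\varphi}{\longrightarrow}\cO(X_i)\stackrel{p^*}{\longrightarrow}
R_i=\End_{R_i}(e_iI_i)\subset\End_{R_i}(I_i).
\]
All three maps are injective on $HP$: the first by Step 4, the second because $p$ is
a quotient by a finite group on each component, and the third because it is the
inclusion of a full corner. Hence $HP_*(B_i)\to HP_*(A_i)$ is injective. This map
factors through $HP_*(A_ie_iA_i)$, which by (H2) has the same finite dimension as
$HP_*(B_i)$. So $HP_*(A_ie_iA_i)\to HP_*(A_i)$ is injective too, and the six-term
sequence reduces to
\[
0\to H^*(X_i)\to HP_*(A_i)\to HP_*(A_{i+1})\to0.
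\]
Since $A_1=A$ and $A_{\ell+1}=0$, we obtain
\[
HP_*(A_\Omega)\cong HP_*(A)\cong\bigoplus_iH^*(X_i)\cong H^*(\Omega^+).
\]

{\it Step 6: the sum over $\Omega$.} The algebra $\cH(\Omega)$ is the increasing
union of the algebras $e_{K'}\cH(\Omega)e_{K'}$, $K'\subseteq K$, and each has
$A_\Omega$ as a full corner. Both $HH$ and $HC$ commute with direct limits and with
finite products of unital algebras. So they take the same values on $\cH(\Omega)$ as
on $A_\Omega$, and their values on $\cH(G)$ are the direct sums of these. By (H3) and
Connes' exact sequence, $S:HC_{j+2}\to HC_j$ is bijective for $j\geq n$ for all these
algebras. Thus $HP_j=HC_j$ in that range, and
\[
HP_*(\cH(\Omega))\cong HP_*(A_\Omega),\qquad
HP_*(\cH(G))\cong\bigoplus_\Omega HP_*(A_\Omega).
\]
Step 5 and Theorem 1(a) complete the proof. \hfill$\square$

\end{document}
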